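\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\circum}{circ}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Circumcenters with memory achieve the best possible rate\\ under an error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the feasibility problem for two closed convex sets under an error bound with constant $\omega$. When one set is affine, the Circumcentered-Reflection Method (CRM) is known to converge linearly, with asymptotic constant at most $\sqrt{(1-\omega^2)/(1+\omega^2)}$. We give CRM a memory of fixed size and prove that $m$ projections onto each set then reduce the distance to the intersection by the factor $2\rho^m/(1+\rho^{2m})$, where $\rho=(1-\omega)/(1+\omega)$. Neither set has to be affine. For every $m$ and $\omega$, no deterministic method can guarantee a smaller factor in all dimensions, even if it is given $\omega$. Yet $\omega$ need not be known. One parameter-free method attains the optimal factor exactly for all $\omega\le1/2$, and another attains it for all $\omega\in(0,1)$ with $28$ additional projections onto each set.
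\end{abstract}

\section{Introduction}

Let $K,U\subset\re^n$ be closed convex sets with $S\coloneqq K\cap U\ne\emptyset$. The convex feasibility problem asks for a point of $S$, given access to the orthogonal projections $P_K$ and $P_U$. The case of an affine manifold $U$ is of special interest, because Pierra's product space \cite{Pierra} brings any finite family of convex sets to this form. The \emph{Method of Alternating Projections} (MAP) iterates $P_U\circ P_K$. The \emph{Circumcentered-Reflection Method} (CRM), introduced in \cite{BBS18} and extended to the convex-affine problem in \cite{BBS21}, iterates
\[
C(x)=\circum\bigl(x,R_K(x),R_U(R_K(x))\bigr),\qquad x\in U.
\]
Here $R_A=2P_A-\Id$, and $\circum$ denotes the point of the affine hull of its arguments that is equidistant from them.

Arefidamghani, Behling, Bello-Cruz, Iusem and Santos \cite{ABBIS} analyzed both methods for affine $U$ under the \emph{error bound} $\dist(x,K)\ge\omega\dist(x,S)$, $x\in U$. Their main theorem states that the two sequences converge R-linearly, with asymptotic constants at most $\sqrt{1-\omega^2}$ for MAP and $\sqrt{(1-\omega^2)/(1+\omega^2)}$ for CRM. Both bounds lead to iteration counts of order $\omega^{-2}$.

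Much more is known for two subspaces, where $\omega$ is the sine of the Friedrichs angle. Bello-Cruz \cite{BC26} found the sharp rate of CRM on $U$, whose worst value for given $\omega$ is $(1-\omega^2)/(1+\omega^2)$; see also \cite{BBNPW}. He also showed that Chebyshev semi-iteration, which uses memory and the principal angles, is faster. Tuned relaxations of MAP reach the constant $(1-\omega)/(1+\omega)$ \cite{FG17}. Conjugate gradient methods such as Craig's \cite{Craig} satisfy the Chebyshev bound without spectral information, and this bound is optimal for linear equations \cite{Nem}. The cost of unknown angles in linear problems is studied further in \cite{Exchange}.

Beyond subspaces, these sharp accelerated constants have been obtained locally, for smooth manifolds \cite{FG23,ZC26} and for convex sets with a finite identification property \cite{FG23}. For a general convex $K$ and affine $U$, accelerated gradient methods applied to $\dist^2(\cdot,K)$ give iteration counts of order $\omega^{-1}$ \cite{NNG}, also without parameters \cite{JTZ}, but only up to constant factors.

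We determine here the exact worst case for arbitrary closed convex sets. Put
\begin{equation}\label{eps}
\rho_\omega\coloneqq\frac{1-\omega}{1+\omega},\qquad
\varepsilon_m(\omega)\coloneqq\frac{2\rho_\omega^m}{1+\rho_\omega^{2m}}.
\end{equation}
In Section~\ref{s3} we define \emph{CRM with memory}. It stores two points, one affine function and one number. For affine $U$, its iterates $z^m$ are circumcenters with respect to $U$ and a halfspace that aggregates all previous projections, and $z^1=C(x)$. We prove that
\[
\dist(z^m,S)\le\varepsilon_m(\omega)\dist(x,S)
\]
after $m$ projections onto each set. No parameter is needed when $\omega\le1/2$, and otherwise it suffices to know $1-\omega$ within a factor of two (Theorem~\ref{tA}). In Section~\ref{s4} we remove this requirement too, at the price of $28$ further projections onto each set (Theorem~\ref{tB}). The resulting sequence converges R-linearly with asymptotic constant at most $\rho_\omega$. In Section~\ref{s5} we show that $\varepsilon_m(\omega)$ cannot be improved (Theorem~\ref{tL}). Thus, in the worst case, convex sets are exactly as hard as affine manifolds, and ignorance of $\omega$ costs a bounded number of projections. Memory cannot be dispensed with: by the sharpness result of \cite{BC26}, the plain CRM step cannot have such a rate.

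Several ingredients are borrowed. The coefficients come from the Chebyshev semi-iterative method \cite{GV}, and for $\omega=0$ they reduce to momentum coefficients of Nesterov's type \cite{Nes}. Aggregating cuts into one halfspace is a device of subgradient methods \cite{Bra}. The connectedness argument of Proposition~\ref{select} is familiar from proofs of Sion's minimax theorem \cite{Kom}, and the lower bound adapts Nemirovski's construction \cite{Nem}. The main new observation is Proposition~\ref{step}: a single projection provides a valid step for a whole interval of parameters, so the parameter can be chosen after the projection has been computed.

\section{Preliminaries}\label{s2}

\begin{definition}
A sequence $(y^k)$ converges \emph{R-linearly} to $y^*$ if $\limsup_k\norm{y^k-y^*}^{1/k}<1$. This upper limit is its \emph{asymptotic constant}.
\end{definition}

\begin{proposition}\label{proj}
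Let $A\subset\re^n$ be closed and convex, $y\in\re^n$, $p=P_A(y)$ and $v\in A$. Then
\[
\scal{y-p}{v-p}\le0,\qquad \scal{p-v}{y-v}\ge0,\qquad \norm{p-v}^2\le\norm{y-v}^2-\norm{y-p}^2 .
\]
\end{proposition}
\begin{proof}
The first inequality is \cite[Theorem 3.16]{BaCo}, and the others follow by expanding it.
\end{proof}

\begin{proposition}\label{crm}
If $U$ is affine and $x\in U$, then $C(x)=P_{H_x\cap U}(x)$, where
\[
H_x\coloneqq\{y\mid\scal{x-P_K(x)}{y-P_K(x)}\le0\}.
\]
\end{proposition}
\begin{proof}
See \cite[Lemmas 3 and 5]{BBS21} and \cite[Section 3]{ABBIS}.
\end{proof}

We denote by $F_j$ and $G_j$ the Chebyshev polynomials of the first and second kind:
\[
F_j(\cosh\tau)=\cosh j\tau,\qquad G_j(\cosh\tau)=\frac{\sinh(j+1)\tau}{\sinh\tau}.
\]
They have only real zeros, and on $[1,\infty)$ they are nondecreasing and at least $1$. For $j\ge1$,
\begin{equation}\label{cheb}
\begin{aligned}
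G_{j+1}&=2tG_j-G_{j-1}, & G_{j+1}-G_{j-1}&=2F_{j+1},\\
G_{j-1}G_{j+1}&=G_j^2-1, & F_{j+1}^2-1&=(t^2-1)G_j^2 .
\end{aligned}
\end{equation}
For $\omega\in[0,1)$ let $t_\omega\coloneqq(1-\omega^2)^{-1/2}$. If $t_\omega=\cosh\tau$ with $\tau\ge0$, then $\rho_\omega=e^{-2\tau}$. Hence $\varepsilon_m(\omega)=1/F_{2m}(t_\omega)$ and $G_j(t_\omega)\ge\rho_\omega^{-j/2}$. Finally, we set
\[
\beta_j(t)\coloneqq G_{j-1}(t)/G_{j+1}(t),\qquad j\ge1,\quad t\ge1 .
\]

\begin{lemma}\label{beta}
\begin{enumerate}[(i)]
\item $\beta_j$ is a decreasing bijection from $[1,\infty)$ onto $(0,j/(j+2)]$. Moreover, $\beta_j(t_\omega)\ge\rho_\omega\, j/(j+2)$, and $\beta_j(t_\omega)\to\rho_\omega$ as $j\to\infty$.
\item If $0\le\nu\le\omega\le(1+\nu)/2<1$ and $\zeta=\beta_j(t_\nu)$, then $\zeta/(2+\zeta)\le\beta_j(t_\omega)\le\zeta$.
\item For $j\ge2$, the function $G_{j+1}^2\beta_j^{(j+3)/2}$ is nondecreasing on $[1,\infty)$.
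\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $G_1/G_0=2t$ and $G_{j+1}/G_j=2t-G_{j-1}/G_j$. By induction these quotients are increasing, so $\beta_j$ is decreasing. The other claims follow from
\[
\beta_j(t_\omega)=\rho\,\frac{1+\rho+\dots+\rho^{j-1}}{1+\rho+\dots+\rho^{j+1}},\qquad\rho=\rho_\omega .
\]

(ii) The same formula gives
\[
1+\frac1{\beta_j(t_\omega)}=\frac2{1-\omega}\left(1+\frac1{\rho^{-1}+\dots+\rho^{-j}}\right).
\]
The bracket decreases with $\omega$, and $1-\nu\le2(1-\omega)$. Thus $1+1/\beta_j(t_\omega)\le2(1+1/\zeta)$, which is the lower bound. The upper bound follows from (i).

(iii) The square of the function is $G_{j-1}^{j+3}/G_{j+1}^{j-1}$. For $\tau>0$ we have $\tau\frac{d}{d\tau}\ln G_{k-1}(\cosh\tau)=f(k^2)-f(1)$, where
\[
f(r)\coloneqq\tau\sqrt r\coth(\tau\sqrt r)=1+\sum_{i\ge1}\frac{2\tau^2r}{\tau^2r+i^2\pi^2}
\]
is concave. Therefore
\[
\frac{f(j^2)-f(1)}{(j-1)(j+1)}\ge\frac{f((j+2)^2)-f(1)}{(j+1)(j+3)},
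\]
which says that the logarithmic derivative of $G_{j-1}^{j+3}/G_{j+1}^{j-1}$ is nonnegative.
\end{proof}

\begin{lemma}\label{quasi}
Let $a\ge b$, $N\ge0$ and $\Pi\coloneqq G_{j+1}(aG_{j-1}-bG_{j+1})$. Then $\{t\ge1\mid\Pi(t)>N\}$ is an interval, possibly empty.
\end{lemma}
\begin{proof}
If $b\le0$, then $\Pi=G_{j+1}\bigl((a-b)G_{j-1}-2bF_{j+1}\bigr)$ is nondecreasing on $[1,\infty)$. If $b>0$, then
\[
\Pi=-b\,G_{j+1}\bigl(2tG_j-(1+a/b)G_{j-1}\bigr).
\]
The last factor is $\det(2t\Id-A)$, where $A$ is the symmetric tridiagonal matrix of order $j+1$ with zero diagonal and off-diagonal entries $1,\dots,1,\sqrt{1+a/b}$. So $\Pi$ has only real zeros, and $\ln\Pi$ is concave on every interval where $\Pi>0$. By Lemma~\ref{beta}(i), the set $\{t\ge1\mid\Pi(t)>0\}=\{t\ge1\mid\beta_j(t)>b/a\}$ is an interval. The result follows.
\end{proof}

\section{Optimal convergence of CRM with memory under an error bound assumption}\label{s3}

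From now on $K$ and $U$ are closed and convex, and $U$ is affine only when we say so. We work with the assumption of \cite{ABBIS}.

\medskip\noindent\textbf{EB.} $S=K\cap U\neq\emptyset$, and $\omega\in(0,1)$ satisfies $\dist(y,K)\ge\omega\dist(y,S)$ for all $y\in U$.\medskip

It will be used only through the following lemma.

\begin{lemma}\label{tri}
Assume EB. Let one of the points $p,q$ belong to $K$ and the other to $U$. Let $s=P_S(p)$ and suppose that $\scal{q-p}{p-s}\ge0$. Then
\begin{enumerate}[(i)]
\item $(t_\omega^2-1)\dist^2(p,S)\le\norm{q-p}^2$;
\item the distance from $p$ to the set containing $q$ is at most $\norm{q-p}/t_\omega$;
\item $(1-\rho_\omega)\scal{q-p}{p-s}\le\rho_\omega\norm{q-p}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $p\in U$ and $q\in K$. Put $e=p-s$, $w=q-p$ and $g=e+w$. We prove (i)--(iii) together with $\omega\norm g\le\norm w$. All four are trivial if $e=0$. Otherwise, since $\scal ew\ge0$, the number $\mu=\scal eg/\norm g^2$ lies in $[0,1]$. Hence $s+\mu g\in K$ and
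\begin{equation}\label{alt}
\omega^2\norm e^2\le\dist^2(p,K)\le\norm e^2-\frac{\scal eg^2}{\norm g^2}
=\frac{\norm e^2\norm w^2-\scal ew^2}{\norm g^2}\le\frac{\norm e^2\norm w^2}{\norm g^2}.
\end{equation}
So $\omega\norm g\le\norm w$. Consequently $\norm e^2\le\norm g^2-\norm w^2$ is at most $(\omega^{-2}-1)\norm w^2$, which is (i). It is also at most $(1-\omega^2)\norm g^2$, which with \eqref{alt} gives (ii). Moreover, \eqref{alt} yields $\scal eg\le\sqrt{1-\omega^2}\,\norm e\norm g$, so that
\[
(1+\rho_\omega)\scal eg\le2\sqrt{\rho_\omega}\,\norm e\norm g\le\norm e^2+\rho_\omega\norm g^2 .
\]
Substituting $g=e+w$ gives (iii).

Now take any $q\in K$. The point $p=P_U(q)$ satisfies the hypothesis, so $\omega\dist(q,S)\le\omega\norm g\le\norm w=\dist(q,U)$. Thus EB also holds with $K$ and $U$ exchanged, and the remaining case follows.
\end{proof}

We fix a starting point $x\in U$ and describe what the method stores.

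\begin{definition}\label{state}
A \emph{state of index $j\ge1$} is a quadruple $(q^-,q,L,N)$ such that
\begin{enumerate}[(i)]
\item $(q^-,q)\in U\times K$ if $j$ is odd, and $(q^-,q)\in K\times U$ if $j$ is even;
\item $L:\re^n\to\re$ is affine, $\nabla L=q^--q$, and $L\le0$ on $S$;
\item $N\in\re$ and $\norm{q-s}^2+N\le\norm{x-s}^2$ for all $s\in S$.
\end{enumerate}
We write $a=L(q^-)$, $b=L(q)$ and $E=\norm{q^--q}^2=a-b$. The \emph{potential} of the state is the polynomial
\begin{equation}\label{pot}
\Psi\coloneqq G_{j-1}(aG_{j-1}-bG_{j+1})-N=G_{j+1}^2\,\beta_j\,(\beta_ja-b)-N=G_{j-1}^2E-2G_{j-1}F_{j+1}b-N .
\end{equation}
The state is \emph{admissible} on a compact interval $J\subset[1,\infty)$ if $N\ge0$ and $\Psi\le0$ on $J$.
\end{definition}

A step of the method starts from a state and a number $\zeta>0$. It computes the single projection
\[
y=q+\zeta(q-q^-),\qquad p=P_A(y),\qquad \ell=\scal{y-p}{\cdot-p},
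\]
where $A$ is $U$ for odd $j$ and $K$ for even $j$, so that $q^-\in A$. For each $\beta$ in the \emph{window} $W\coloneqq[\zeta/(2+\zeta),\zeta]$, let $\lambda=(1+\beta)/(1+\zeta)$ and define the \emph{$\beta$-successor} $(q,q^+,L^+,N^+)$ by
\[
q^+=(1-\lambda)q^-+\lambda p,\qquad L^+=\beta L+\lambda\ell,\qquad N^+=N+a^++b^+ .
\]
Here $a^+=L^+(q)$ and $b^+=L^+(q^+)$, and we put $E^+=a^+-b^+$.

\begin{proposition}\label{step}
For every $\beta\in W$, the $\beta$-successor is a state of index $j+1$, and
\begin{equation}\label{key}
\beta a^+-b^+\le\beta(\beta a-b).
\end{equation}
Its potential is
\begin{equation}\label{potplus}
\Psi^\beta=G_{j+1}(a^+G_{j-1}-b^+G_{j+1})-N=G_{j+1}^2(\beta_ja^+-b^+)-N .
\end{equation}
If $N\ge0$ and $\Psi^\beta(t)\le0$ for some $t\ge1$, then $N^+\ge0$.
\end{proposition}
\begin{proof}
The condition $\beta\in W$ gives $1-\beta\le\lambda\le1$, and $\lambda>0$. So $q^+\in A$. Since $\ell\le0$ on $A$, we have $L^+\le0$ on $S$. With $c=q^--q$ we have $y=q^--(1+\zeta)c$, and hence
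\[
\nabla L^+=\beta c+\lambda(q^--p)-(1+\beta)c=q-q^+ .
\]
For $s\in S$, it follows that
\[
\norm{q-s}^2-\norm{q^+-s}^2=\scal{q-q^+}{q+q^+-2s}=a^++b^+-2L^+(s)\ge a^++b^+ .
\]
Thus the successor is a state.

Both $L^+(q^-)-L^+(q)$ and $L(q)-L(q^+)$ equal $\scal{c}{q-q^+}$. Also $\ell(q^+)=(1-\lambda)\ell(q^-)$, because $\ell(p)=0$. Therefore
\[
a^+=\beta a-b+L(q^+)+\lambda\ell(q^-),\qquad b^+=\beta L(q^+)+\lambda(1-\lambda)\ell(q^-),
\]
and so
\[
\beta a^+-b^+=\beta(\beta a-b)+\lambda(\beta+\lambda-1)\,\ell(q^-).
\]
As $\ell(q^-)\le0$ and $\beta+\lambda\ge1$, we obtain \eqref{key}.

By definition $\Psi^\beta=(G_j^2-1)a^+-(G_jG_{j+2}+1)b^+-N$, which is \eqref{potplus} by \eqref{cheb}. For the last claim, if $b^+\ge0$ then $a^+\ge0$ and $N^+\ge N\ge0$. If $b^+<0$, the last form of \eqref{pot} gives $N^+\ge G_j(t)^2E^+-2G_j(t)F_{j+2}(t)b^+\ge0$.
\end{proof}

By \eqref{pot}, \eqref{key} and \eqref{potplus}, we have $\Psi^\beta(t)\le\Psi(t)$ whenever $\beta=\beta_j(t)$. So each $t$ has its own good successor. The next proposition produces one successor that is good for all $t$ at once.

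\begin{proposition}\label{select}
Let the state be admissible on $J$, and let $\beta_0=\zeta/(2+\zeta)$. Suppose that
\begin{enumerate}[(a)]
\item $\Psi^{\beta_0}(t)\le0$ for all $t\in J$ with $\beta_j(t)<\beta_0$;
\item $\Psi^{\zeta}(t)\le0$ for all $t\in J$ with $\beta_j(t)>\zeta$.
\end{enumerate}
Then some $\beta$-successor, $\beta\in W$, is admissible on $J$.
\end{proposition}
\begin{proof}
Let $V_\beta=\{t\in J\mid\Psi^\beta(t)>0\}$. By \eqref{potplus} and Lemma~\ref{quasi}, $V_\beta$ is an interval. It contains no $t$ with $\beta_j(t)=\beta$, since at such a point $\Psi^\beta(t)\le\Psi(t)\le0$. Hence the sets
\[
W_-=\{\beta\in W\mid\beta_j(t)<\beta\text{ for some }t\in V_\beta\},\qquad
W_+=\{\beta\in W\mid\beta_j(t)>\beta\text{ for some }t\in V_\beta\}
\]
are disjoint. They are open in $W$, because $\Psi^\beta(t)$ is continuous in $\beta$. By (a) and (b), $\beta_0\notin W_-$ and $\zeta\notin W_+$. Since $W$ is connected, the two sets cannot cover it. So $V_\beta=\emptyset$ for some $\beta\in W$, and then $N^+\ge0$ by Proposition~\ref{step}.
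\end{proof}

We now define the iterates. Given a state of index $2m-1$, let
\begin{equation}\label{out}
u=P_U(q),\qquad M=L+\scal{q-u}{\cdot-u},\qquad z^m=P_{\{M\le0\}}(u).
\end{equation}
Note that $M\le0$ on $S$ and $\nabla M=q^--u$. If $U$ is affine, then $z^m\in U$ and $M=L$ on $U$. So $z^m=P_{H\cap U}(u)$ with $H=\{L\le0\}$, and Proposition~\ref{crm}, applied to the pair $H,U$, gives
\[
z^m=\circum\bigl(u,R_H(u),R_U(R_H(u))\bigr).
\]
In this case $u$ costs nothing extra, because the next step needs $P_U(y)=u+\zeta(u-q^-)$. For general $U$, the projection $u$ is computed only when $z^m$ is wanted.

\begin{proposition}\label{output}
Assume EB. If a state of index $2m-1$ satisfies $\Psi(t_\omega)\le0$, then
\[
\dist(z^m,S)\le\varepsilon_m(\omega)\dist(x,S).
\]
\end{proposition}
\begin{proof}
Let $j=2m-1$ and evaluate all polynomials at $t_\omega$. Put $w=q-u$, $h=\norm w$, $v=q^--u$ and $\delta=\norm{z^m-u}$. Then $\scal vw\le0$, so
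\[
E=\norm{v-w}^2\ge\norm v^2+h^2,\qquad
\delta\norm v\ge M(u)=b-\scal{v-w}{w}\ge b+h^2 .
\]
Inserting these bounds in the last form of \eqref{pot} and using \eqref{cheb}, we get
\begin{align*}
N&\ge G_{j-1}^2\norm v^2-2G_{j-1}F_{j+1}\delta\norm v+G_{j-1}(G_{j-1}+2F_{j+1})h^2\\
&\ge(G_j^2-1)h^2-F_{j+1}^2\delta^2 .
\end{align*}
Thus $D\coloneqq N+h^2+\delta^2\ge G_j^2h^2-(F_{j+1}^2-1)\delta^2$.

By Proposition~\ref{proj} and Definition~\ref{state}(iii), every $s\in S$ satisfies
\begin{equation}\label{fejer}
\norm{z^m-s}^2\le\norm{u-s}^2-\delta^2\le\norm{q-s}^2-h^2-\delta^2\le\norm{x-s}^2-D .
\end{equation}
Lemma~\ref{tri}(i), applied to $u$ and $q$, gives $h^2\ge(t_\omega^2-1)\dist^2(u,S)$. Using \eqref{cheb} and \eqref{fejer}, we conclude that
\begin{align*}
\dist^2(x,S)-\dist^2(z^m,S)\ge D&\ge(F_{2m}^2-1)\bigl(\dist^2(u,S)-\delta^2\bigr)\\
&\ge(F_{2m}^2-1)\dist^2(z^m,S).
\end{align*}
Since $\varepsilon_m(\omega)=1/F_{2m}$, the proof is complete.
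\end{proof}

Proposition~\ref{output} concerns distances to $S$. The next result concerns the iterates themselves.

\begin{proposition}\label{conv}
Assume EB and let $0\le\nu<\omega$. Consider an infinite sequence of states, each a successor of the previous one and all admissible on $[t_\nu,t_\omega]$. Then $(z^m)$ converges R-linearly to a point of $S$, with asymptotic constant at most $\rho_\omega$.
\end{proposition}
\begin{proof}
Write $\rho=\rho_\omega$. Every state satisfies $(1-\rho)b\le\rho E$. Indeed, if $b>0$ and $s=P_S(q)$, then $0<b\le L(q)-L(s)=\scal{q^--q}{q-s}$, and Lemma~\ref{tri}(iii) applies. Hence $(1-\rho)(\beta a-b)\ge(\beta-\rho)E$ for all $\beta\in(0,1)$.

Take $\omega'\in(\nu,\omega)$, and put $t=t_{\omega'}$ and $\rho'=\rho_{\omega'}>\rho$. Since $\Psi(t)\le0$ and $N\le\dist^2(x,S)$, the state of index $j$ satisfies
\[
G_{j-1}(t)G_{j+1}(t)\,\bigl(\beta_j(t)-\rho\bigr)E\le\dist^2(x,S).
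\]
Now $\beta_j(t)\to\rho'$ and $G_{j-1}(t)G_{j+1}(t)\ge(\rho')^{-j}$, so $E=O((\rho')^j)$. The points $q$ therefore converge to some $x^*$, with $\norm{q-x^*}=O((\rho')^{j/2})$. They alternate between $K$ and $U$, so $x^*\in S$. By \eqref{fejer}, $\norm{z^m-x^*}=O((\rho')^m)$. Let $\omega'\to\omega$.
\end{proof}

It remains to say how $\zeta$ and $\beta$ are chosen.

\medskip\noindent\textbf{Rule A.} Fix $\nu\in[0,1)$ and let $J=[t_\nu,t_{(1+\nu)/2}]$. Start from the state of index $1$
\[
q^-=x,\qquad q=P_K(x),\qquad L=\scal{x-q}{\cdot-q},\qquad N=\norm{x-q}^2 .
\]
At index $j$, take $\zeta=\beta_j(t_\nu)$ and move to any successor that is admissible on $J$.\medskip

The choice of $\beta$ is a scalar problem. The numbers $a^+$ and $b^+$ are polynomials of degree at most two in $\beta$, whose coefficients are known once $p$ has been computed.

\begin{theorem}\label{tA}
Let $K,U\subset\re^n$ be closed convex sets satisfying EB, and let $x\in U$. Rule~A is well defined, and $z^m$ is obtained with $m$ projections onto each set. If $\nu\le\omega\le(1+\nu)/2$, then
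\[
\dist(z^m,S)\le\frac{2\rho_\omega^m}{1+\rho_\omega^{2m}}\dist(x,S)\qquad\text{for all }m\ge1 .
\]
If moreover $\nu<\omega$, then $(z^m)$ converges R-linearly to a point of $S$, with asymptotic constant at most $(1-\omega)/(1+\omega)$. In particular, the choice $\nu=0$ gives both conclusions simultaneously for all $\omega\le1/2$.
\end{theorem}
\begin{proof}
The initial quadruple is a state by Proposition~\ref{proj}. It has $b=0$ and $N=E$, so $\Psi\equiv0$ and it is admissible on $J$. By Lemma~\ref{beta}(ii), $\beta_j(J)\subset W$ at every step. Conditions (a) and (b) of Proposition~\ref{select} are therefore vacuous, and an admissible successor always exists. The state of index $2m-1$ uses $m$ projections onto $K$ and $m-1$ onto $U$, and \eqref{out} uses one more onto $U$. Since $t_\omega\in J$, Propositions~\ref{output} and~\ref{conv} finish the proof.
\end{proof}

For $m=1$ and affine $U$ we have $H=H_x$, with $L(x)\ge0$ and $L(u)\ge0$. Inside $U$, the normal vector of $H\cap U$ is $x-u$. So $x$ and $u$ have the same projection onto $H\cap U$, and $z^1=C(x)$ whatever $\nu$ is. The first case of Theorem~\ref{tA} thus reads
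\[
\dist(C(x),S)\le\frac{1-\omega^2}{1+\omega^2}\dist(x,S).
\]
This factor is the square of the one in \cite{ABBIS}, and agrees with the subspace value in \cite{BC26}.

\section{Convergence without any estimate of the error bound constant}\label{s4}

Under Rule A the window is fixed in advance, and it covers only part of the range of $\omega$. We now let the states position the window themselves. The \emph{reach} of a state is
\[
\bar t\coloneqq\sup\{t\ge1\mid\Psi\le0\text{ on }[1,t]\}\in[1,\infty],
\]
with $\bar t=0$ if $\Psi(1)>0$. We set $\beta_j(\infty)=0$.

\medskip\noindent\textbf{Rule B.} Compute $p^0=x$, $p^1=P_K(p^0)$, $p^2=P_U(p^1),\dots,p^{64}$ by alternating projections. Start from the state of index $8$
\[
q^-=p^{63},\qquad q=p^{64},\qquad L=\scal{q^--q}{\cdot-q},\qquad N=\sum_{i=1}^{64}\norm{p^i-p^{i-1}}^2 .
\]
At index $j$, if $E=0$, stop and let all further iterates equal $q\in S$. Otherwise take
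\begin{equation}\label{zeta}
\zeta=\max\left\{\frac{2\beta_j(\bar t)}{1-\beta_j(\bar t)},\ \frac{2b}{E}\right\}
\end{equation}
and move to a successor of largest reach.\medskip

If $E>0$ and $\bar t\ge1$, then $\zeta>0$, because $\bar t=\infty$ forces $b>0$ by the last form of \eqref{pot}. A successor of largest reach exists because, for each $t\ge1$, the set of $\beta\in W$ whose successor has reach at least $t$ is compact. The rule does not involve $\omega$. We show that it nevertheless keeps $\bar t\ge t_\omega$.

\begin{proposition}\label{start}
Under EB, the initial state of Rule B is admissible on $[1,t_\omega]$.
\end{proposition}
\begin{proof}
It is a state by Proposition~\ref{proj}, and $\Psi=G_7^2E-N$. For $i\ge1$, Lemma~\ref{tri}(ii) applies to $p^i$ and $p^{i-1}$ and gives $t_\omega\norm{p^{i+1}-p^i}\le\norm{p^i-p^{i-1}}$. By the arithmetic-geometric mean inequality,
\[
N\ge E\sum_{i=0}^{63}t_\omega^{2i}\ge64\,t_\omega^{63}E .
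\]
On the other hand, $G_7=8tF_2F_4$, where $F_2=2t^2-1\le t^4$ and $F_4=F_2\circ F_2\le t^{16}$ for $t\ge1$. So $G_7^2\le64\,t_\omega^{42}$ on $[1,t_\omega]$.
\end{proof}

\begin{proposition}\label{moving}
Assume EB. Consider a state of index $j\ge8$ with $E>0$ that is admissible on $J=[1,t_\omega]$, and let $\zeta$ be given by \eqref{zeta}. Then some successor is admissible on $J$.
\end{proposition}
\begin{proof}
We verify the two conditions of Proposition~\ref{select}. By \eqref{zeta}, we have $\beta_0=\zeta/(2+\zeta)\ge\beta_j(\bar t)$ and $b\le\zeta E/2$.

\emph{Condition (a).} If $\beta_0=\beta_j(\bar t)$, the condition is vacuous, because $\bar t\ge t_\omega$. Otherwise $\zeta=2b/E$ and $\beta_0=b/a$, so \eqref{key} gives $\beta_0a^+-b^+\le0$ for the $\beta_0$-successor. The function
\[
\gamma\mapsto\frac{\gamma a^+-b^+}{1-\gamma}=\frac{\gamma}{1-\gamma}E^+-b^+
\]
is nondecreasing on $(0,1)$. Hence $\gamma a^+-b^+\le0$ for $0<\gamma<\beta_0$, and (a) follows from \eqref{potplus} and $N\ge0$.

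\emph{Condition (b).} Let $t\in J$ satisfy $\beta_j(t)=(1+r)\zeta$ with $r>0$. Then $\zeta<1$, and
\begin{equation}\label{phi}
\phi\coloneqq\zeta a-b=\zeta E-(1-\zeta)b\ge\zeta E/2\ge b .
\end{equation}
We bound $N$ from below and $\beta_j(t)a^+-b^+$ from above.

Let $t'>t$ be such that $\beta_j(t')=2\zeta/3$. Since $2\zeta/3>\beta_0\ge\beta_j(\bar t)$, we have $t'<\bar t$, and so $\Psi(t')\le0$. The affine function $\gamma\mapsto\gamma a-b=\gamma E-(1-\gamma)b$ is nonnegative at $\zeta/2$ and equals $\phi$ at $\zeta$. It is therefore at least $\phi/3$ at $2\zeta/3$. By \eqref{pot} and Lemma~\ref{beta}(iii), with $(j+3)/2\ge11/2$,
\begin{equation}\label{Nlow}
\begin{aligned}
N\ge\tfrac29\,G_{j+1}(t')^2\zeta\phi
&\ge\tfrac29\left(\tfrac32(1+r)\right)^{11/2}G_{j+1}(t)^2\zeta\phi\\
&\ge2(1+r)^{11/2}G_{j+1}(t)^2\zeta\phi .
\end{aligned}
\end{equation}

For the $\zeta$-successor we have $\lambda=1$, $q^+=p$ and $b^+=\zeta\Lambda$, where $\Lambda\coloneqq L(p)$. So \eqref{key} reads $a^+\le\phi+\Lambda$. Writing $\rho=\rho_\omega$, we claim that
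\begin{equation}\label{Lam}
\Lambda\le\phi+6\rho E .
\end{equation}
Proposition~\ref{proj} gives $\scal{p-q^-}{y-q^-}\ge0$, and $y-q^-=-(1+\zeta)\nabla L$. Hence $\Lambda\le L(q^-)=b+E\le\phi+E$, which proves \eqref{Lam} if $\rho\ge1/6$. The claim is also clear if $\Lambda\le0$. So let $\rho<1/6$, $\Lambda>0$ and $s=P_S(p)$. Then
\[
0<b^+\le L^+(p)-L^+(s)=\scal{q-p}{p-s},
\]
and Lemma~\ref{tri}(i) yields
\[
\norm{p-s}^2\le\frac{E^+}{t_\omega^2-1}=\frac{4\rho}{(1-\rho)^2}E^+\le6\rho E^+ .
\]
Now $\Lambda\le L(p)-L(s)\le\sqrt E\,\norm{p-s}$ and $E^+\le a^+\le\phi+\Lambda$. Thus $\Lambda^2\le6\rho E(\phi+\Lambda)$, which implies \eqref{Lam}.

By Lemma~\ref{beta}(i), $\rho\le\frac54\beta_j(t_\omega)\le\frac54(1+r)\zeta$. Together with \eqref{phi}, this gives $6\rho E\le15(1+r)\phi$, so that $a^+\le(17+15r)\phi$. Using \eqref{key} again,
\[
\beta_j(t)a^+-b^+=(\zeta a^+-b^+)+r\zeta a^+\le(1+17r+15r^2)\,\zeta\phi .
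\]
Finally,
\[
2(1+r)^{11/2}\ge2+11r+\tfrac{99}4r^2>1+17r+15r^2,
\]
because $1-6r+\frac{39}4r^2$ has no real zero. Comparing with \eqref{Nlow} and \eqref{potplus}, we get $\Psi^\zeta(t)\le0$.
\end{proof}

\begin{theorem}\label{tB}
Let $K,U\subset\re^n$ be closed convex sets satisfying EB with any $\omega\in(0,1)$, and let $x\in U$. Rule~B is well defined. For every $m\ge5$, the point $z^m$ is obtained with at most $m+28$ projections onto each set, and
\[
\dist(z^m,S)\le\frac{2\rho_\omega^m}{1+\rho_\omega^{2m}}\dist(x,S).
\]
The sequence $(z^m)$ converges R-linearly to a point of $S$, with asymptotic constant at most $(1-\omega)/(1+\omega)$.
\end{theorem}
\begin{proof}
The initial state is admissible on $[1,t_\omega]$ by Proposition~\ref{start}. If the current state is admissible on $[1,t_\omega]$ and $E>0$, then some successor has reach at least $t_\omega$, by Proposition~\ref{moving}. So the chosen one does too, and it has $N^+\ge0$ by Proposition~\ref{step}. By induction, all states are admissible on $[1,t_\omega]$. Propositions~\ref{output} and~\ref{conv} give the estimates, which are trivial once the rule has stopped. The point $z^m$ uses at most $64+(2m-9)+1=2(m+28)$ projections, alternately onto $K$ and $U$.
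\end{proof}

\section{A family of examples for which no method is faster}\label{s5}

We compare our methods with all deterministic methods that access $K$ only through $P_K$. Such a method is given $U$, $x$ and $\omega$. It evaluates $P_K$ at points $y^1,\dots,y^m$, each of which may depend on the previous answers, and then returns a point $z$.

\begin{theorem}\label{tL}
Let $m\ge1$, $\omega\in(0,1)$, $U=\re^{2m+2}\times\{0\}\subset\re^{2m+2}\times\re^{2m+2}$ and $x=0$. For every such method there is an affine manifold $K$ such that EB holds, $x\notin S$, and
\[
\dist(z,S)\ge\varepsilon_m(\omega)\dist(x,S).
\]
\end{theorem}
\begin{proof}
Let $\mu_i=(1-\omega^2)\cos^2(i\pi/2m)$ for $0\le i\le m$, and let $l_0,\dots,l_m$ be the Lagrange polynomials of these nodes. The number $l_i(1)$ has sign $(-1)^i$. The polynomial $\mu\mapsto F_{2m}(t_\omega\sqrt\mu)$ has degree $m$ and equals $(-1)^i$ at $\mu_i$. Hence $\sum_i|l_i(1)|=F_{2m}(t_\omega)\eqqcolon\Theta$. Let $D$ be the diagonal matrix with entries $\mu_i$, and let $\xi\in\re^{m+1}$ have entries $|l_i(1)|^{1/2}$, so that $\norm\xi^2=\Theta$. If $\pi_0$ is a polynomial of degree at most $m$ with $\pi_0(1)=1$, then
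\[
1=\sum_il_i(1)\pi_0(\mu_i)\le\norm\xi\,\norm{\pi_0(D)\xi},
\]
that is,
\begin{equation}\label{poly}
\norm{\pi_0(D)\xi}\ge\norm\xi/\Theta .
\end{equation}

Put $A=D^{1/2}$ and $B=(\Id-D)^{1/2}$. In $Z=\re^{m+1}\times\re^{m+1}$, consider the point $x_0=(\xi,0)$ and the subspaces
\[
K_0=\{(Af,Bf)\mid f\in\re^{m+1}\},\qquad
Z_i=\{(B^2\pi_1(D)\xi,\ AB\pi_2(D)\xi)\mid\deg\pi_1,\deg\pi_2<i\}
\]
for $0\le i\le m$, where $Z_0=\{0\}$. Set $Z_{m+1}=Z$. The projection of $(f,g)$ onto $K_0^\perp$ is $(B\psi,-A\psi)$, with $\psi=Bf-Ag$. If $(f,g)\in x_0+Z_{i-1}$, then $\psi=B\pi_3(D)\xi$ with $\deg\pi_3<i$. Hence
\begin{equation}\label{chain}
P_{K_0}(x_0+Z_{i-1})\subset x_0+Z_i,\qquad1\le i\le m .
\end{equation}

For linear isometries $Q_1,Q_2:\re^{m+1}\to\re^{2m+2}$, let $Q=Q_1\times Q_2$, $x^*=-Qx_0$ and $K=x^*+QK_0$. Any $u\in U$ can be written as $x^*+Q(f,0)+u'$ with $u'\perp QZ$, and then
\[
\dist^2(u,K)=\norm{Bf}^2+\norm{u'}^2\ge\omega^2\norm{u-x^*}^2 .
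\]
So $S=\{x^*\}$ and EB holds. Moreover,
\begin{equation}\label{oracle}
P_K(y)=Q\bigl(P_{K_0}(x_0+Q^\top y)-x_0\bigr).
\end{equation}

We choose $Q$ while the method runs, writing $y^{m+1}=z$. Once $y^i$ is known, we extend $Q$ from $Z_{i-1}$ to $Z_i$ so that $Q(Z_i\cap Z_{i-1}^\perp)$ is orthogonal to $y^1,\dots,y^i$. This can be done separately in the two factors, because each $Z_i$ is a product of subspaces of $\re^{m+1}$, and at most $m+1$ vectors of $\re^{2m+2}$ must be avoided. For the final $Q$ we then have $Q^\top y^i\in Z_{i-1}$. By \eqref{chain} and \eqref{oracle}, for $i\le m$ the answer $P_K(y^i)$ depends only on the restriction of $Q$ to $Z_i$. It can therefore be given at once, and it agrees with the final $K$.

In particular $Q^\top z\in Z_m$. So the first component of $x_0+Q^\top z$ is $\pi_0(D)\xi$, with $\deg\pi_0\le m$ and $\pi_0(1)=1$. By \eqref{poly},
\[
\norm{z-x^*}\ge\norm{x_0+Q^\top z}\ge\norm\xi/\Theta=\varepsilon_m(\omega)\norm{x-x^*}.\qedhere
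\]
\end{proof}

Theorems~\ref{tA} and~\ref{tL} determine the complexity of the problem. For $\epsilon\in(0,1)$, the least number of projections onto $K$ with which a deterministic method can guarantee $\dist(z,S)\le\epsilon\dist(x,S)$ under EB, in every dimension, is
\[
m^*=\left\lceil\frac{\arcosh(1/\epsilon)}{\ln\bigl((1+\omega)/(1-\omega)\bigr)}\right\rceil .
\]
For $\omega=10^{-2}$ and $\epsilon=10^{-6}$ this is $726$, while the CRM bound of \cite{ABBIS} requires about $138\,000$ iterations. Rule~A with $\nu=0$ attains $m^*$ for every $\omega\le1/2$, and Rule~B needs at most $\max\{m^*,5\}+28$ projections for every $\omega\in(0,1)$. These statements count projections only and assume that the scalar problems are solved exactly.

One question remains open. We have not determined whether a single method can attain $\varepsilon_m(\omega)$ for all $\omega\in(0,1)$ with no additional projection at all. The constant $28$ has not been optimized.

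\end{document}
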